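\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDb}{\bar{\mathcal{D}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\mathcal{I}[#1]}

\begin{document}

\begin{center}
{\Large\bf Non-Abelian Vortex-String Dynamics\\[4pt] beyond Quartic Derivatives}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The classical effective action of the BPS vortex-string in $U(N)$ gauge theory,
previously known through four derivatives, is derived through six derivatives,
nonlinearly in both the position and the ${\bf C}P^{N-1}$ orientation. The
leading coupling of the orientation to the extrinsic curvature is found to be a
single term, with the exact coefficient $8\pi/(g^4v^2)$. The interactions quartic
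in the moduli are obtained to all orders in derivatives from the resolvents of
three radial operators. Vortex $p$-branes and the ${\bf C}P^1$ case are also
discussed.

\section{Introduction}

At distances large compared with its width, a topological defect is described by
the Nambu-Goldstone fields of the symmetries which it breaks. For the
Nielsen-Olesen string \cite{NO} these are the two transverse displacements. The
non-Abelian string of a $U(N)$ gauge theory with $N$ flavors \cite{HT,ABEKY} also
breaks the color-flavor locked $SU(N)$ symmetry, and its moduli space is
${\bf C}\times{\bf C}P^{N-1}$.

Liu and Nitta \cite{LN} used nonlinear realization to construct the
Nambu-Goto-${\bf C}P^{N-1}$ action of this string, together with corrections of
up to four derivatives whose coefficients were left free. For the BPS vortex these
coefficients were computed by Eto, Fujimori, Nitta, Ohashi and Sakai \cite{EFNOS}.
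Eto and Murakami \cite{EM} later proposed a one-parameter extrapolation to higher
orders, guided by the numerical tension of spinning vortices. To our knowledge no
derivation has gone beyond four derivatives. In particular, the dependence of the
orientational dynamics on the extrinsic curvature, which begins at six
derivatives, has not been determined.

More is known about the Abelian string. Anderson, Bonjour, Gregory and Stewart
\cite{ABGS} computed its quartic curvature terms numerically. Its fluctuation
operator factorizes at critical coupling \cite{AGM}, and its bound modes have
recently been included as world-sheet fields \cite{ABGQ,AABGQ}.

In this paper we integrate out all massive modes of the non-Abelian BPS vortex,
bound and continuous, at the classical level. There are two results. The first is
the set of four-point amplitudes (\ref{amps}), which fixes the terms quartic in
the moduli at every order in derivatives. The second is the action (\ref{main}),
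which is complete through six derivatives and to all orders in the fields. It is
also complete through fourth order in the width of the string. We take from the
literature the static vortex, the number of its zero modes, and the standard
description of a thin defect by a local invariant action \cite{LN,AK}. All
decimal values are taken or converted from the papers cited.

The paper is organized as follows. In section \ref{sec:2} the quartic vertices are
derived for any BPS vortex configuration and evaluated for a single vortex. In
section \ref{sec:3} the invariant action of the string is constructed. Section
\ref{sec:4} treats vortex $p$-branes, and section \ref{sec:5} contains the
conclusion. In appendix \ref{sec:A} we specialize to ${\bf C}P^1$ and obtain the
tension of a spinning string.

\section{Quartic Vertices of Non-Abelian Vortices}\label{sec:2}

Let us consider, in $p+3$ dimensions with a mostly minus metric,
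\begin{equation}
\mathcal L=\Tr\Big[-\frac1{2g^2}F_{\hat\mu\hat\nu}F^{\hat\mu\hat\nu}
+D_{\hat\mu}H(D^{\hat\mu}H)^\dagger-\frac{g^2}{4}(HH^\dagger-v^2)^2\Big],
\label{L}
\end{equation}
where $H$ is an $N\times N$ matrix and $D=\partial+iW$. This is the model of
\cite{EFNOS}, and the string corresponds to $p=1$. We measure lengths in units of
$1/gv$ and $H$ in units of $v$. The action then has an overall factor $v^2$, and a
single vortex has tension $T=2\pi v^2$.

The indices $\mu,\nu,\lambda$ refer to the world-volume. On the transverse plane
we put $z=y^1+iy^2$, $r=|z|$ and
\[
\partial=\partial_1-i\partial_2,\qquad A=W_1+iW_2,\qquad
\cD=\partial+iA^\dagger,\qquad \cDb=\bar\partial+iA .
\]
Thus $\partial\bar\partial$ is the transverse Laplacian and $[\cDb,\cD]=2F_{12}$.
We write $\langle X,X'\rangle=\int d^2y\Tr X^\dagger X'$, summed over components,
with world-volume indices contracted. In terms of $\Psi=(H,A)$ and
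$D_\mu\Psi=(D_\mu H,\,F_{\mu1}+iF_{\mu2})$, the Bogomol'nyi rearrangement for
winding number $k$ reads
\begin{equation}
S=v^2\!\int d^{p+1}x\,\Big\{\|D_\mu\Psi\|^2-\tfrac12\|F_{\mu\nu}\|^2
-\|\cDb H\|^2-\tfrac14\|\Sigma\|^2-2\pi k\Big\},
\label{S}
\end{equation}
where $\Sigma=HH^\dagger-1-2F_{12}$. Static vortices obey $\cDb H=\Sigma=0$.

Fix any such solution, and denote the fluctuation of $\Psi$ by $\psi=(\varphi,a)$.
For matrix-valued functions $\varepsilon$ and $\xi$ we define, in this background,
\begin{align}
d_0\varepsilon&=(\varepsilon H,\ i\cDb\varepsilon), &
d_0^\dagger\psi&=\varphi H^\dagger+i\cD a,\nonumber\\
d_1\psi&=\cDb\varphi+iaH, &
d_1^\dagger\xi&=(-\cD\xi,\ -i\xi H^\dagger).
\end{align}
The BPS equations give $d_1d_0=0$ and
\begin{equation}
\Delta_0\equiv d_0^\dagger d_0=-D_1^2-D_2^2+\tfrac12\{HH^\dagger,\,\cdot\,\},
\qquad
\Delta_2\,\xi\equiv d_1d_1^\dagger\xi=-\cDb\cD\xi+\xi H^\dagger H .
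\end{equation}
Both operators have essential spectrum $[1,\infty)$. Neither has a kernel, because
$\det H$ has only isolated zeros. They are therefore positive and invertible, and
there is an orthogonal decomposition
\begin{equation}
\psi=\chi+d_0\rho+d_1^\dagger\xi,\qquad d_0^\dagger\chi=d_1\chi=0 .
\label{hodge}
\end{equation}
The zero modes $\chi$ span a space of complex dimension $kN$ \cite{HT}. Since
$\Delta_0$ commutes with Hermitian conjugation and gauge transformations begin
with $\delta\psi=id_0\varepsilon$, $\varepsilon=\varepsilon^\dagger$, we may
choose the unitary gauge $\rho=\rho^\dagger$.

The quantities in (\ref{S}) have the exact expansions
\begin{align}
D_\mu\Psi&\to\partial_\mu\psi+id_0W_\mu+iW_\mu\!\cdot\psi, &
\varepsilon\cdot\psi&\equiv(\varepsilon\varphi,\,[\varepsilon,a]),\nonumber\\
\Sigma&\to2\Delta_0\rho+m(\psi,\psi), &
m(\psi,\psi')&\equiv\varphi\varphi'^\dagger+[a,a'^\dagger],\\
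\cDb H&\to\Delta_2\xi+n(\psi), & n(\psi)&\equiv ia\varphi,\nonumber
\end{align}
and $\langle\psi',\varepsilon\cdot\psi\rangle=\int d^2y\Tr\varepsilon\,m(\psi,\psi')$.
There is no $\chi^3$ vertex, and the massive fields $\rho,\xi,W_\mu$ are sourced at
order $\chi^2$. Through order $\chi^4$ the nonconstant part of the braces in
(\ref{S}) is thus
\begin{align}
\|\partial_\mu\chi\|^2
&+\langle\partial_\mu\rho,\Delta_0\partial^\mu\rho\rangle-\|\Delta_0\rho+\tfrac12m\|^2
+\langle\partial_\mu\xi,\Delta_2\partial^\mu\xi\rangle-\|\Delta_2\xi+n\|^2\nonumber\\
&-\tfrac12\|\partial_\mu W_\nu-\partial_\nu W_\mu\|^2
+\langle W_\mu,\Delta_0W^\mu\rangle+\langle W_\mu,J^\mu\rangle .
\label{gauss}
\end{align}
Here $m=m(\chi,\chi)$, $n=n(\chi)$, and with $j_\mu=m(\partial_\mu\chi,\chi)$ we
have $\partial_\mu m=j_\mu+j_\mu^\dagger$ and $J_\mu=i(j^\dagger_\mu-j_\mu)$. The
current $J_\mu$ is conserved when $\Box\chi=0$.

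The solutions for the massive fields are $\rho=-\frac12G_0m$, $\xi=-G_2n$ and
$W_\mu=-\frac12G_0J_\mu$, where $G_{0,2}=(\Delta_{0,2}+\Box)^{-1}$. Up to terms
proportional to $\Box\chi$ they give
\begin{align}
\mathcal L_4/v^2&=\tfrac14\langle\partial_\mu m,G_0\partial^\mu m\rangle
-\tfrac14\langle J_\mu,G_0J^\mu\rangle
+\langle\partial_\mu n,G_2\partial^\mu n\rangle\nonumber\\
&={\rm Re}\,\langle j_\mu^\dagger,G_0\,j^\mu\rangle
+\langle\partial_\mu n,G_2\partial^\mu n\rangle .
\label{L4}
\end{align}
No derivative expansion has been made.

Now expand $\chi=\zeta^i(x)\chi_i$ in an orthonormal basis $\chi_i=(\varphi_i,a_i)$,
and put $m_{ij}=m(\chi_i,\chi_j)$ and $n_{ij}=i(a_i\varphi_j+a_j\varphi_i)$. Every
term in (\ref{L4}) contains two $\zeta$'s and two $\bar\zeta$'s, and the explicit
derivatives act either on the former pair or on the latter. For the process
$ij\to i'j'$, with $s=(p_i+p_j)^2$, $t=(p_i-p_{i'})^2$ and $u=(p_i-p_{j'})^2$,
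they produce an overall factor $s$. The on-shell vertex for canonical fields is
\begin{align}
\cA_{ij\to i'j'}=-\frac s{v^2}\Big[
&\langle m_{i'i},(\Delta_0-t)^{-1}m_{jj'}\rangle
+\langle m_{j'i},(\Delta_0-u)^{-1}m_{ji'}\rangle\nonumber\\
&-\langle n_{i'j'},(\Delta_2-s)^{-1}n_{ij}\rangle\Big].
\label{general}
\end{align}
At $s=t=u=0$ the bracket has the familiar form of a moduli space curvature written
through Green operators; see \cite{BS} for vortices. All higher derivative
corrections to the amplitude arise from replacing these operators by resolvents.

\medskip
We next evaluate (\ref{general}) for a single vortex, $H=\diag(h,1,\dots,1)$. Let
\[
f=|h|^2,\qquad w=1-f,\qquad E=\cD h,\qquad P=|E|^2,\qquad q=\frac{rf'}{2f}.
\]
The BPS equations are $\cDb h=0$ and $F_{12}=-w/2$ in the first entry. They imply
\begin{equation}
\cDb E=-wh,\qquad \partial w=-E\bar h,\qquad q'=-\tfrac12rw,
\label{bps}
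\end{equation}
with $q(0)=1$ and $q(\infty)=0$. The functions $w$ and $q$ are positive and
decrease exponentially.

Denote the matrix units by $M_{ij}$, where $i,j\in\{0,I\}$ and $I=1,\dots,N-1$.
The operators that we need are
\begin{equation}
L_0=-\partial\bar\partial+1,\qquad L_1=-\partial\bar\partial+f,\qquad
L_2=1-\cD\cDb=-\cDb\cD+f,
\end{equation}
the last of which acts on fields with the charge of $h$. Indeed, $\Delta_0$ acts
as $L_1$ on the $00$ entry, as $L_0$ on the $IJ$ entries, as $L_2$ on the $0I$
entries and as its conjugate $\bar L_2$ on the $I0$ entries. Likewise $\Delta_2$
acts as $L_2$ on the $00$ entry and as $L_1$ on the $I0$ entries. Differentiating
(\ref{bps}) gives
\begin{equation}
L_0w=P+w^2,\quad L_1w=P,\quad L_1q=w,\quad L_2E=2wE,\quad L_2Y=E,
\label{chain}
\end{equation}
where $Y=\bar zw/(2\bar h)$ is smooth and decaying. For the last identity one
uses $\cD Y=-\bar zE/2$.

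It follows from (\ref{bps}) that the $N$ zero modes are
\begin{equation}
\chi_0=(E,\,-iw)\,M_{00},\qquad \chi_I=(w,\,-i\bar E)\,M_{I0}.
\label{modes}
\end{equation}
From here on we leave them unnormalized. Each has squared norm
$\int d^2y\,L_0w=4\pi$. A displacement $Z$ and an orientation $\Phi^I$ correspond
to $\chi=-\frac12Z\chi_0-\Phi^I\chi_I$. This is seen from the first column of
$\delta H$ at $z=0$, which gauge transformations do not change. We thus recover
the known kinetic terms $\frac T2|\partial_\mu Z|^2+2T|\partial_\mu\Phi|^2$. The
sources are
\begin{align}
m_{00}&=P\,M_{00}, & m_{I0}&=2w\bar E\,M_{I0}, &
m_{IJ}&=(P+w^2)M_{IJ}-\delta_{IJ}P\,M_{00},\nonumber\\
n_{00}&=2wE\,M_{00}, & n_{I0}&=P\,M_{I0}, & n_{IJ}&=0 .
\end{align}
Hence only three functions occur:
\begin{align}
\alpha(s)&=\tfrac1{2\pi}\langle P,(L_1-s)^{-1}P\rangle,\nonumber\\
\beta(s)&=\tfrac1{2\pi}\langle 2wE,(L_2-s)^{-1}2wE\rangle,\\
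\gamma(s)&=\tfrac1{2\pi}\langle P+w^2,(L_0-s)^{-1}(P+w^2)\rangle .\nonumber
\end{align}
Dividing (\ref{general}) by $(4\pi)^2$ for the normalization, we obtain
\begin{equation}
\boxed{\begin{aligned}
\cA_{00\to00}&=-\frac s{4T}\big[\alpha(t)+\alpha(u)-\beta(s)\big],\\
\cA_{0I\to0J}&=-\frac s{4T}\,\delta_{IJ}\big[\beta(u)-\alpha(s)-\alpha(t)\big],\\
\cA_{IJ\to I'J'}&=-\frac s{4T}\Big\{\delta_{II'}\delta_{JJ'}\big[\alpha(t)+\gamma(u)\big]
+\delta_{IJ'}\delta_{JI'}\big[\alpha(u)+\gamma(t)\big]\Big\}.
\end{aligned}}
\label{amps}
\end{equation}
Every nonzero four-point amplitude follows from these by permutation and crossing.

The mixed amplitude is determined by that of the Abelian vortex:
\begin{equation}
\cA_{0I\to0J}(s,t,u)=-\frac su\,\delta_{IJ}\,\cA_{00\to00}(u,t,s).
\end{equation}
At $t=0$ this says that, at any energy, an orientational wave scatters off $Z$
exactly as $\bar Z$ does.

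Let us write $\alpha(s)=\sum_\ell\alpha_\ell s^\ell$, and similarly for $\beta$
and $\gamma$. All the Taylor coefficients are positive. We also put
$\av{X}=\int_0^\infty X\,r\,dr$, and define
\begin{equation}
c=\av{w^2},\qquad G=L_0^{-1}w .
\end{equation}
From (\ref{bps}) and (\ref{chain}) one has $\av{w}=2$, $\av{P}=2-c$ and
$\av{wq}=-2\int qq'\,dr=1$. Furthermore $\bar YE=wq$. The identities (\ref{chain})
then give
\begin{equation}
\begin{aligned}
\alpha_0&=\av{wP}, & \alpha_1&=c, & \alpha_2&=1, & \alpha_3&=\av{q^2},\\
\beta_0&=2\alpha_0, & \beta_1&=2-c, & \beta_2&=1, & \beta_3&=\av{r^2w^2/4f},\\
\gamma_0&=2-\alpha_0, & \gamma_1&=c, & \gamma_2&=\av{wG}. &&
\end{aligned}
\label{moments}
\end{equation}
For $\gamma_0=\av{wP+w^3}$ we used $\alpha_0=\av{w'^2+fw^2}$ and $w'^2=fP$.

The first two columns provide checks. The first reproduces the curvature of
${\bf C}\times{\bf C}P^{N-1}$. In the second, $c$ cancels from the amplitudes
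involving $Z$ and leaves the Nambu-Goto values $s^2/2T$ and $-su\,\delta_{IJ}/2T$.
It survives in the orientational amplitude, where it is the constant
$c\simeq0.83$ of \cite{EFNOS}.

\section{Effective Action of the String at Six Derivatives}\label{sec:3}

We now take $p=1$ and use the building blocks of the coset construction \cite{LN}.
These are the induced metric $g^o_{\mu\nu}$, the complex extrinsic curvature
$K_{\mu\nu}=K^1_{\mu\nu}+iK^2_{\mu\nu}=\partial_\mu\partial_\nu Z+\cdots$, the
vielbein $e^I_\mu$ of ${\bf C}P^{N-1}$ pulled back to the world-sheet, and the
covariant derivative $\nabla_\mu$. Regarding $e_\mu$ as a column vector, we put
\begin{equation}
B_{\mu\nu}=e_\nu^\dagger e_\mu
=\frac{\partial_\mu\Phi^I\partial_\nu\bar\Phi^I}{1+|\Phi|^2}
-\frac{\bar\Phi^I\partial_\mu\Phi^I\;\Phi^J\partial_\nu\bar\Phi^J}{(1+|\Phi|^2)^2}.
\end{equation}
In a null frame with $g^o_{+-}=1$ we shall use the boost invariants
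\begin{equation}
U=e_+e_-^\dagger,\qquad \sigma=\Tr U=B_{+-},\qquad
\kappa=\Tr UU^\dagger=B_{++}B_{--},\qquad \tau=\sigma+\bar\sigma=B^\mu{}_\mu .
\end{equation}

We assign weight one to each of $K$, $e$ and $\nabla$, so that the weight counts
powers of the width $1/gv$. Invariance requires as many factors of $K$ as of
$\bar K$, and as many of $e$ as of $\bar e$. The weight is then even, since all
indices must be contracted. In the static gauge, the number of derivatives in a
term is at least its weight plus its number of curvature factors. Hence the
six-derivative action consists of two parts: the terms containing $K$ through
weight four, and the action at $K=0$ through weight six.

\medskip
We begin with the terms containing $K$, and reduce them in the usual way
\cite{AK}. Those proportional to $K_{+-}$ are removed by normal displacements of
the world-sheet. These displacements vanish at $K=0$ and so do not affect the
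second part.

At weight two there remain $K_{++}\bar K_{--}$ and its conjugate. They are
equivalent to the Euler densities of the tangent and normal bundles, and we drop
them. At weight four, consider a term with two factors of $K$ and two $\nabla$'s.
Integration by parts and the Codazzi equation
$\nabla_\mp K_{\pm\pm}=\nabla_\pm K_{+-}$ reduce it to commutators of derivatives,
which are quadratic in $K$. Boost invariance therefore leaves
\begin{equation}
|K_{++}K_{--}|^2,\qquad (K_{++}\bar K_{--})^2,\qquad
K_{++}\bar K_{--}B_{+-},\qquad K_{++}\bar K_{--}B_{-+}
\label{list}
\end{equation}
and their conjugates, with seven real couplings in all.

Each of these monomials has a nonzero on-shell vertex, and each assigns the
particle species to left- and right-movers in a different way. The couplings are
thus fixed uniquely by four-point amplitudes. The variables $\zeta^i$ differ from
$(Z,\Phi)$ by a local redefinition. This redefinition is odd, because a transverse
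rotation combined with an unbroken $U(1)$ transformation reverses the sign of all
moduli. Consequently it creates no cubic vertex and does not change the on-shell
quartic one.

A term of weight four contributes to $\cA_{0I\to0J}$ at six derivatives and to
$\cA_{00\to00}$ at eight, and no term of another weight contributes at these
orders. By (\ref{amps}) and (\ref{moments}), the contributions are
\begin{equation}
\cA^{(6)}_{0I\to0J}=-\frac{s^2t}{2T}\,\delta_{IJ},\qquad
\cA^{(8)}_{00\to00}=\frac{(\alpha_3+\beta_3)s^4-3\alpha_3s^2tu}{4T}.
\label{targets}
\end{equation}
On a two-dimensional world-sheet $stu=0$. With the kinetic terms found above, the
invariant $K_{\mu\nu}\bar K^\mu{}_\lambda B^{\nu\lambda}$ has the vertex
$-s^2t\,\delta_{IJ}/8T^2$, and $|K_{\mu\nu}K^{\mu\nu}|^2$ has the vertex $s^4/T^2$.
Therefore the terms containing $K$ are
\begin{equation}
\mathcal L_K=4T\,K_{\mu\nu}\bar K^\mu{}_\lambda B^{\nu\lambda}
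+\tfrac14(\alpha_3+\beta_3)\,T\,|K_{\mu\nu}K^{\mu\nu}|^2 .
\label{LK}
\end{equation}
Only the first and the last structures in (\ref{list}) occur.

\medskip
We turn to the action at $K=0$, where rotational symmetry allows us to set $Z=0$.
It contains terms with six factors of $e$, which four-point amplitudes cannot
detect. We therefore compute it directly, carrying the derivative expansion of
\cite{EFNOS} one order further.

Let $R(x)\in SU(N)$ have its first column proportional to $(1,\Phi)$, and write
\[
-iR^{-1}\partial_\mu R=\Omega_\mu=\Omega^{\rm d}_\mu+(e_\mu^IM_{I0}+{\rm h.c.}),
\qquad
W_\mu=\Omega^{\rm d}_\mu+W^{\rm d}_\mu+(V^I_\mu M_{I0}+{\rm h.c.}),
\]
where ``d'' means block diagonal. Replacing $H$ by $HR^{-1}$ turns $D_\mu H$ into
$\partial_\mu H+iW_\mu H-iH\Omega_\mu$. The massive fields are $W^{\rm d}$, $V$ and
the deviation of $\Psi$ from the static vortex, taken orthogonal to (\ref{modes}).

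Only even orders in derivatives occur in $\Psi$, and only odd orders in $W_\mu$.
The action is stationary at the true solution. Hence a trial configuration with
$\Psi$ correct through order two and $W_\mu$ correct through order three gives the
action with an error of order eight.

For block diagonal $A$ and $H=\diag(H_0,H_1)$, the off-diagonal part of
$D_\mu\Psi$ contributes the density
\begin{equation}
Q=|VH_0-H_1e|^2+|H_1^\dagger V-\bar H_0e|^2+|\cDb V|^2+|\cD V|^2,
\end{equation}
with the vector index contracted. The first order solution is the known one,
$V_\mu=\bar he_\mu$ and $W^{\rm d}_\mu=0$ \cite{ABEKY}. It gives
$D_\mu\Psi=-ie^I_\mu\chi_I$. This lies along the zero modes, so the off-diagonal
massive fluctuations of $\Psi$ have no source at order two.

For block diagonal fluctuations, (\ref{bps}) gives
\[
\delta\!\int d^2y\,Q=2\,{\rm Re}\,\langle d_0(w\,\Xi),\psi\rangle,\qquad
\Xi=\diag(-\tau,\Lambda),\qquad \Lambda=e_\mu e^{\mu\dagger}=U+U^\dagger .
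\]
Balancing this against the potential, we find $\psi=d_0\rho$ with
$\Delta_0\rho=w\,\Xi$. By (\ref{chain}),
\begin{equation}
\rho=\diag(\rho_0,\rho_1)=\diag(-q\tau,\ G\Lambda).
\label{rho}
\end{equation}
As the trial configuration we take the complexified gauge transform $H\to e^\rho H$,
$\cDb\to e^\rho\cDb e^{-\rho}$, which keeps $\cDb H=0$, together with
\begin{equation}
V_\mu=e^{\theta}\bar h\,e_\mu+\tilde V_\mu,\qquad \theta=\rho_0-\rho_1 .
\end{equation}
Here $\tilde V$ and $W^{\rm d}$ are of order three and remain to be determined.
Through order six they do not mix, and the action splits into three contributions.

First, let $\tilde V=0$, and leave aside $W^{\rm d}$ and $\nabla_\mu\rho$. The
second and fourth terms of $Q$ vanish. Put $\tilde f=e^{2\theta}f$ and
$\tilde w=1-\tilde f$; these are functions of the single matrix $\Lambda$. The
other two terms give
\[
Q=\Tr\Big(\big[e^{2\rho_1}\tilde w^2+\partial\bar\partial\tilde f
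+\tilde f\,(w-2\partial\bar\partial\theta)\big]\Lambda\Big).
\]
The blocks of $\Sigma$ are $\Sigma_0=f(e^{2\rho_0}-1)-2\partial\bar\partial\rho_0$
and $\Sigma_1=e^{2\rho_1}-1-2\partial\bar\partial\rho_1$, so that
\begin{equation}
w-2\partial\bar\partial\theta=e^{2\rho_1}\tilde w+\Sigma_0-\Sigma_1 .
\label{id}
\end{equation}
It follows that
$\int d^2y\,Q=4\pi\tau+\int d^2y\Tr[\tilde w(\Sigma_1-\Sigma_0)\Lambda]$.
We add $-\frac14\|\Sigma\|^2$ and complete the squares. By (\ref{rho}), both
$\Sigma_1-2\tilde w\Lambda$ and $\Sigma_0+2\Tr\tilde w\Lambda$ are of order four,
so their squares can be dropped. What remains is
\begin{equation}
4\pi\tau+\int d^2y\,\big[(\Tr\tilde w\Lambda)^2+\Tr(\tilde w\Lambda)^2\big].
\label{part1}
\end{equation}

The field strength contributes $-\frac12\Tr F_{\mu\nu}F^{\mu\nu}=\Tr F_{+-}^2$.
Since $\Omega$ is flat, the off-diagonal part of $F_{+-}$ begins at order four and
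can be dropped. With $\Gamma=U-U^\dagger$, the diagonal part through order four is
\begin{equation}
F_{+-}=\diag\big(i\Tr\tilde w\Gamma,\ -\tfrac i2\{\tilde w,\Gamma\}\big).
\label{F}
\end{equation}
Through order six, $\Tr F_{+-}^2$ and the integrand of (\ref{part1}) add up to
\[
4|\Tr\tilde wU|^2+2\Tr\big(\tilde w^2\{U,U^\dagger\}\big),\qquad
\tilde w=w+2f(q\tau+G\Lambda)+\cdots .
\]
Using $U^2=\sigma U$, this equals
\[
4w^2(|\sigma|^2+\kappa)
+8wf\tau\big[2q(|\sigma|^2+\kappa)+G(|\sigma|^2+3\kappa)\big].
\]
Now $\av{wfq}=-\frac14\int r^2(w^2)'dr=c/2$ and
$2(|\sigma|^2+\kappa)=B_{\mu\nu}B^{\mu\nu}$. The first contribution to
$\mathcal L/v^2$ is therefore
\begin{equation}
4\pi\tau+4\pi c\,B_{\mu\nu}B^{\mu\nu}
+16\pi\tau\big[c(|\sigma|^2+\kappa)+\av{wfG}(|\sigma|^2+3\kappa)\big].
\label{c1}
\end{equation}

Second, we eliminate $\tilde V$. By (\ref{id}), the coefficient of
$\tilde V^{\mu\dagger}$ in $Q$ is $(\Sigma_0-\Sigma_1)V_\mu$, which at order three
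is $-2w\bar h(\tau+\Lambda)e_\mu$. The variation of $\Tr F_{+-}^2$ adds
$\pm2w\bar h(\sigma-\bar\sigma+\Gamma)e_\pm$ to the coefficient of
$\tilde V_\mp^\dagger$. The terms containing $\tilde V$ are thus
\[
2\tilde V_-^\dagger\bar L_2\tilde V_+
-4w\bar h\,(\tilde V_-^\dagger\Theta_++\tilde V_+^\dagger\Theta_-)+{\rm c.c.},
\]
where $\Theta_+=(\bar\sigma+U^\dagger)e_+$ and $\Theta_-=(\sigma+U)e_-$. The
solution is $\tilde V_\pm=2\tilde G\bar h\,\Theta_\pm$, with
$L_2(\tilde Gh)=wh$. That is, $\tilde G$ is the regular decaying solution of
\begin{equation}
L_0\tilde G-\frac{f'}{f}\,\tilde G'=w .
\label{Gt}
\end{equation}
Since $\Theta_-^\dagger\Theta_+=\bar\sigma(|\sigma|^2+3\kappa)$, the second
contribution is
\begin{equation}
-16\pi\,\av{wf\tilde G}\,\tau\,(|\sigma|^2+3\kappa).
\label{c2}
\end{equation}

Third, the terms with $\nabla_\mu\rho$ and $W^{\rm d}$ are
\[
\langle\nabla_\mu\rho,\Delta_0\nabla^\mu\rho\rangle
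+\langle W_\mu^{\rm d},\Delta_0W^{{\rm d}\mu}\rangle
+2\langle F,\nabla_+W^{\rm d}_--\nabla_-W^{\rm d}_+\rangle,
\]
where $F=-iw\diag(-\Tr\Gamma,\Gamma)$ is the leading part of (\ref{F}). The first
term is $2\pi[(\nabla\tau)^2+\gamma_2\Tr(\nabla\Lambda)^2]$. The others give
$W^{\rm d}_\pm=\pm\Delta_0^{-1}\nabla_\pm F$, and take the value
$-2\pi[(\nabla\Tr\Gamma)^2+\gamma_2\Tr(\nabla\Gamma)^2]$. The sum is
\begin{equation}
8\pi\big[\nabla_\mu\sigma\nabla^\mu\bar\sigma
+\gamma_2\Tr\nabla_\mu U\nabla^\mu U^\dagger\big].
\label{c3}
\end{equation}
As a check, take the first particle to move along $+$ and the second along $-$.
The vertex of (\ref{c3}) at $u=0$ is then
$-s^3(\delta_{II'}\delta_{JJ'}+\gamma_2\delta_{IJ'}\delta_{JI'})/4T$. This agrees
with (\ref{amps}), which was obtained by a different method.

\medskip
Collecting (\ref{LK}), (\ref{c1}), (\ref{c2}) and (\ref{c3}), and restoring the
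units, we arrive at
\begin{equation}
\boxed{\begin{aligned}
S=\int d^2x&\sqrt{|g^o|}\,\bigg\{-2\pi v^2+\frac{4\pi}{g^2}\,\tau\\
&+\frac{2\pi}{g^4v^2}\Big[2c\,B_{\mu\nu}B^{\mu\nu}
+4K_{\mu\nu}\bar K^\mu{}_\lambda B^{\nu\lambda}
+\frac{\alpha_3+\beta_3}{4}\,|K_{\mu\nu}K^{\mu\nu}|^2\Big]\\
&+\frac{8\pi}{g^6v^4}\Big[\nabla_\mu\sigma\nabla^\mu\bar\sigma
+\gamma_2\Tr\nabla_\mu U\nabla^\mu U^\dagger\\
&\hspace{2.2cm}+2c\,\tau(|\sigma|^2+\kappa)+2\eta\,\tau(|\sigma|^2+3\kappa)\Big]
+\cdots\bigg\},
\end{aligned}}
\label{main}
\end{equation}
where
\begin{equation}
\eta=\av{wf(G-\tilde G)} .
\end{equation}
The equality holds up to field redefinitions and topological terms. The omitted
terms either have weight at least eight, or have weight six and contain $K$. All
of them have at least eight derivatives. None of the coefficients depends on $N$.

Let us go through the terms. The first line is the Nambu-Goto-${\bf C}P^{N-1}$
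action. The term with $B_{\mu\nu}B^{\mu\nu}$ is the four-derivative correction of
\cite{EFNOS}; in the notation of \cite{LN} it gives $k_1'=k_2'=0$ and
$k_3'=4\pi c/(g^4v^2)$.

The next term is new, and its coefficient involves no integral of the profile,
because $\alpha_2=\beta_2=1$. At $K_{+-}=0$ the invariant can be written as
\begin{align}
K_{\mu\nu}\bar K^\mu{}_\lambda B^{\nu\lambda}
={}&\tfrac12(K_{++}\bar K_{--}+{\rm c.c.})(\sigma+\bar\sigma)\nonumber\\
&-\tfrac12(K_{++}\bar K_{--}-{\rm c.c.})(\sigma-\bar\sigma).
\end{align}
The first part couples the intrinsic curvature to the orientational kinetic term.
The second couples the curvature of the normal bundle to the K\"ahler form of
${\bf C}P^{N-1}$, and is a spin-orbit interaction. The two have equal strength.

The quartic curvature term is also present for the Abelian string. That it reduces
to one structure is consistent with the vanishing of one combination of
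coefficients at critical coupling in \cite{ABGS}. Here its coefficient is given by
a quadrature, $\alpha_3+\beta_3=\av{q^2+q'^2/f}$. The terms of weight six are new.

The constants can be bounded without solving further equations. The Cauchy-Schwarz
inequality gives $\alpha_1^2\le\alpha_0\alpha_2$, $\beta_2^2\le\beta_1\beta_3$ and
$\gamma_1^2\le\gamma_0\gamma_2$. Together with $L_0,L_2\ge1$ and (\ref{moments}),
this yields
\begin{equation}
\frac1{2-c}\le\beta_3\le1,\qquad \frac{c^2}{2-c^2}\le\gamma_2\le c,\qquad
0<\eta<\gamma_2 .
\end{equation}
For the last bound, note that $G$ is a convolution of two decreasing radial
functions, so $G'<0$. The operator in (\ref{Gt}) then maps $G-\tilde G$ to
$-f'G'/f>0$, and the maximum principle gives $0<\tilde G<G$. The integral
$\alpha_3$ occurs in \cite{AABGQ} as $-2\kappa_\Omega/\pi\simeq1.24$.

\section{Vortex $p$-Brane Dynamics}\label{sec:4}

Nothing in section \ref{sec:2} depends on $p$. The amplitudes (\ref{amps})
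therefore hold for the vortex $p$-brane, now with $stu\ne0$. At six derivatives
they give
\begin{equation}
\cA^{(6)}_{00\to00}=-\frac s{4T}\,(t^2+u^2-s^2)=\frac{stu}{2T}.
\label{stu}
\end{equation}
The only invariant that can produce this is the intrinsic curvature, which we
write as $\mathcal K=K_{\mu\nu}\bar K^{\mu\nu}-|K^\mu{}_\mu|^2$.

To find its vertex, put $Z=X^1+iX^2$ and expand the Einstein-Hilbert action to
second order in $\partial_\mu X\cdot\partial_\nu X$. On shell,
\[
\sqrt{|g^o|}\,\mathcal K\simeq
\tfrac12(\partial_\mu X\!\cdot\partial_\nu X)
(\partial^\mu\partial_\lambda X\!\cdot\partial^\nu\partial^\lambda X)
-\tfrac14(\partial_\mu X\!\cdot\partial^\mu X)
(\partial_\nu\partial_\lambda X\!\cdot\partial^\nu\partial^\lambda X).
\]
The vertex is $stu/T^2$. Thus the form of (\ref{stu}), which rests on
$\alpha_2=\beta_2$, is a further check of Poincar\'e invariance. The coefficient of
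$\mathcal K$ is $T/2$. It agrees with the Euler term obtained for the Abelian
string by direct integration in \cite{AABGQ}.

At weight four one more invariant is needed. With
$C_{\mu\nu}=K_{\mu\lambda}K^\lambda{}_\nu$, the vertex of
$C_{\mu\nu}\bar C^{\mu\nu}$ is $s^2(s^2-2tu)/2T^2$. Matching to (\ref{targets})
gives
\begin{align}
S=\int d^{p+1}x\sqrt{|g^o|}\,\bigg\{&-2\pi v^2
+\frac{\pi}{g^2}\big(4B^\mu{}_\mu+\mathcal K\big)
+\frac{2\pi}{g^4v^2}\Big[2c\,B_{\mu\nu}B^{\mu\nu}
+4K_{\mu\nu}\bar K^\mu{}_\lambda B^{\nu\lambda}\nonumber\\
&+\frac{3\alpha_3}4\,C_{\mu\nu}\bar C^{\mu\nu}
+\frac{2\beta_3-\alpha_3}8\,|C^\mu{}_\mu|^2\Big]+\cdots\bigg\}.
\label{brane}
\end{align}
This action reproduces every quartic vertex through weight four, and the coupling
of $K$ to the orientation is the same for all $p$. For $p>1$ we do not claim that
it is complete. Invariants with a vanishing quartic vertex, such as the
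Gauss-Bonnet term for $p\ge4$, are not fixed by this matching.

\section{Conclusion and Discussion}\label{sec:5}

We have extended the effective action of the BPS non-Abelian vortex-string from
four derivatives to six, and its part quartic in the moduli to all orders. At six
derivatives only two new constants enter, $\gamma_2$ and $\eta$, and both are
positive. The coupling to the extrinsic curvature is known exactly.

The amplitudes (\ref{amps}) also show where the derivative expansion ends. The
functions $\beta$ and $\gamma$ are analytic below the bulk threshold. The function
$\alpha$ has a pole at the lowest eigenvalue of $L_1$, with a nonzero residue
because $P$ and the ground state are both positive. This eigenvalue is the squared
mass $(0.882\,gv)^2$ of the Abelian bound modes \cite{AABGQ}, and it sets the
radius of convergence. The pole appears in the $s$-channel of $\cA_{0I\to0J}$ as
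well. A translational and an orientational wave can therefore resonate into a
bound mode of the same mass, carrying an $SU(N-1)$ index.

On a Euclidean world-sheet with holomorphic $Z$ and $\Phi$, the continuations of
$K_{--}$, $\bar K_{++}$, $e_-$ and $e_+^\dagger$ vanish. Each correction in
(\ref{main}) is at least quadratic in these quantities. The sigma model instantons,
shown in \cite{EFNOS} to survive at four derivatives, thus survive at six.

Our results are classical and refer to the BPS theory (\ref{L}). The derivation of
(\ref{general}) applies to any number of vortices, but the identities
(\ref{chain}) use a single vortex and equal $U(1)$ and $SU(N)$ couplings. Unequal
couplings, non-BPS strings and loop corrections are left for future work.

\appendix
\section{The ${\bf C}P^1$ Model with Six Derivative Terms}\label{sec:A}

For $N=2$ we have $U=\sigma$ and $\kappa=|\sigma|^2$. In terms of the unit vector
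${\bf n}$ with stereographic coordinate $\Phi$,
\[
\tau=\tfrac14\,\partial_\mu{\bf n}\cdot\partial^\mu{\bf n},\qquad
4|\sigma|^2=\tau^2+\mathcal F^2,\qquad
\mathcal F=\tfrac12\,{\bf n}\cdot(\partial_+{\bf n}\times\partial_-{\bf n}).
\]
On a straight string, and in the units $gv=1$, the action (\ref{main}) becomes
\begin{align}
\mathcal L/T={}&-1+2\tau+2c\,(\tau^2+\mathcal F^2)
+(1+\gamma_2)\big[(\partial_\mu\tau)^2+(\partial_\mu\mathcal F)^2\big]\nonumber\\
&+4(c+2\eta)\,\tau\,(\tau^2+\mathcal F^2).
\end{align}
Here $\mathcal F^2$ is proportional to the Skyrme-Faddeev term \cite{FN}.

For the spinning solution $\Phi=e^{i\omega x^0}$ one has $\tau=\omega^2/4$ and
$\mathcal F=0$, so that
\[
\mathcal L/T=-1+\frac{\omega^2}2+\frac{c\,\omega^4}8
+\frac{(c+2\eta)\,\omega^6}{16}+O(\omega^8).
\]
A Legendre transformation to the charge density
$\mathcal Q=\partial\mathcal L/\partial\omega$ gives the energy per unit length,
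\begin{equation}
\mathcal E^2=T^2+\mathcal Q^2+\frac{1-c}4\,\frac{\mathcal Q^4}{T^2}
-\frac{c(1-c)+\eta}4\,\frac{\mathcal Q^6}{T^4}+O(\mathcal Q^8).
\end{equation}
The first two terms are the dyon-type formula, which was found numerically in
\cite{EM} to be a good approximation. The third follows from the four-derivative
action. The fourth is new, and is strictly negative since $0<c\le1$ (from
$\beta_2\le\beta_1$) and $\eta>0$.

\end{document}
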